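\documentclass[aps,prd,11pt,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\eps{\varepsilon}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\EK{\mathcal{E}_K}
\def\V{\mathcal{V}}
\def\cell{\mathcal{C}}
\def\Per{\operatorname{Per}}
\def\area{\operatorname{area}}
\def\vol{\operatorname{vol}}
\def\cw{\operatorname{cw}}

\begin{document}

\title{Every closed curved space in a flat lattice of minimal size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large a lattice of hopping atoms must be in order to imitate a quantum field in a given curved space.
Every closed Riemannian manifold $M$, of any dimension $d\ge2$ and any topology, can be simulated by nearest-neighbor hopping on a flat square or cubic lattice, with all modes up to wave number $K$ reproduced to any inverse power of $K$.
The smallest possible cross-section of the lattice is asymptotically $c_dW(M)K^{d-1}$ sites, where $c_d$ is explicit and $W(M)$ is the Almgren--Pitts width from the theory of minimal surfaces.
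If $d$ exceeds the dimension $D$ of the lattice, the smallest possible number of sites is of order $K^{D(d-1)/(D-1)}$. Otherwise it is $K^{d+o(1)}$.
The lower bounds hold for arbitrary hopping amplitudes whenever the sites represent point values of the field.
The construction extends to the Klein--Gordon field on $\R\times M$.
\end{abstract}

\maketitle

\section{Introduction (The price of a geometry)}

An optical lattice is flat, finite and at most three-dimensional. The spaces one would like to study with it are curved, may close up on themselves, and may have more dimensions. Which of them fit into the laboratory, and how much room do they take?

We answer these questions for the field equation
\begin{equation}\label{field}
 i\partial_t u=Au,\qquad A=-\Delta_g ,
\end{equation}
on a smooth, closed, connected Riemannian manifold $(M,g)$ of dimension $d\ge2$. The relativistic equation follows in Sec.~\ref{sec:rel}.

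Our starting point is Szpak's correspondence \cite{Szpak} between the inverse metric and the hopping amplitudes of cold atoms. With nearest-neighbor hopping it covers diagonal metrics in a coordinate patch of the same dimension as the lattice, and its continuum limit is formal. Related proposals treat Dirac fields \cite{Boada11}, hyperbolic planes \cite{Kollar} and an extra dimension made of internal states \cite{Boada12}. Convergence theorems are known for graph Laplacians on manifolds \cite{BIK} and for elliptic difference operators \cite{MNT}.

The closest recent work is that of Dede \emph{et al.} \cite{Dede}, who emulate an arbitrary graph, and hence a discretized space of any dimension, by two crossed layers of superconducting wires. A graph with $n$ vertices occupies an array with of order $n^2$ crossings, and resolving wave numbers up to $K$ requires $n\gtrsim K^d$. For $d\ge3$ we shall need only $O(K^{2d-2})$ sites of a single plane, and we shall prove that this order cannot be lowered. We know of no earlier determination of the minimal size. It rests on the following correspondence:
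\begin{center}
\begin{tabular}{ccc}
 cut through the lattice & $\longleftrightarrow$ & hypersurface in $M$\\
 link crossing the cut & $\longleftrightarrow$ & wave channel crossing the hypersurface\\
 {\bf smallest cross-section} & $\Longleftrightarrow$ & {\bf min-max area}
\end{tabular}
\end{center}

\subsection{The hopping Hamiltonian as an analogue model}

Non-interacting atoms on finitely many sites have the Hamiltonian $\hat H=\sum H_{nm}\hat\psi^\dagger_n\hat\psi_m$. For either statistics their dynamics is determined by the Hermitian matrix $H$. A pair $n\ne m$ with $H_{nm}\neq0$ is called a \emph{link}.

Let $\EK$ be the span of the eigenfunctions of $A$ with eigenvalues at most $K^2$, and let $\Pi_K$ project onto it. As in \cite{Szpak}, the amplitude at a site is a weighted point value of the field,
\begin{equation}\label{dict}
 (Su)_n=w_n\,u(x_n),\qquad u\in\EK .
\end{equation}
The points $x_n\in M$ and the complex weights $w_n$ are arbitrary. Sites with $w_n=0$ are auxiliary. We call $(H,S)$ a \emph{model of $M$ with cutoff $K$ and error $\eps$} if
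\begin{itemize}
\item[(A1)] $\|S^\dagger S-1\|\le\eps$;
\item[(A2)] $\|e^{-itH}S-Se^{-itA}\|\le\eps(1+K|t|)$ for all real $t$;
\item[(A3)] every unit vector in the spectral subspace $|H|\le(1-\eps)K^2$ lies within $\eps$ of $S\EK$.
\end{itemize}
Thus probabilities are reproduced, the evolution is correct while the fastest waves cross $M$, which takes a time of order $1/K$, and there are no spurious states in the energy window.

\subsection{Relation to min-max geometry}

List the sites in some order and count the links that leave each initial segment of the list. The largest count, minimized over all orders, is the \emph{cutwidth} $\cw(H)$. Its geometric counterpart is
\begin{equation}\label{width}
 W=W(M)=\inf_{\{\Omega_v\}}\ \sup_v\ \Per(\Omega_v).
\end{equation}
Here $\{\Omega_v\}$ runs over increasing families of measurable sets with $\vol\Omega_v=v$, $0\le v\le\vol M$. The perimeter $\Per(\Omega)=\sup_{|V|<1}\int_\Omega\operatorname{div}V$, with $V$ a smooth vector field, equals the $(d-1)$-dimensional area of $\partial\Omega$ when that boundary is smooth.

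The number $W$ is finite and positive. By \cite{CL,CLS} it is the Almgren--Pitts width, which for $3\le d\le7$ is the area, counted with multiplicity, of a closed minimal hypersurface \cite{Pitts}. Our proofs use only the definition \eqref{width}. Let $\omega_{d-1}$ be the volume of the unit ball in $\R^{d-1}$ and put
\[
 c_d=\frac{\omega_{d-1}}{(2\pi)^{d-1}},\qquad c_2=\frac1\pi,\quad c_3=\frac1{4\pi}.
\]
Then $c_dK^{d-1}$ is Sharvin's number of wave channels per unit area \cite{Sharvin}. We shall show that {\bf a flat lattice with $(1+o(1))\,c_dWK^{d-1}$ sites in its cross-section can simulate $M$, and no asymptotically narrower lattice can}.

\section{Arbitrary geometry in a flat lattice}\label{sec:upper}

We cut $M$ into cells, couple neighboring cells by as few wires as possible, and lay the resulting network out in $\Z^D$, $D\in\{2,3\}$.

Fix a small $\delta>0$ and the desired error $\eps=K^{-p}$, $p>0$. Fix also $\eta>0$, small in terms of $d$ and $\delta$. The cutoff $K$ is always large. Constants $C$ depend only on $M$, and in exponents only on $d$. Constants in $O(\cdot)$ may depend on all fixed parameters.

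\subsection{Cells and wires}

\emph{Cubes.} Triangulate $M$ smoothly and divide each simplex into $d+1$ cubes, according to which barycentric coordinate is largest. The ratios of the other coordinates to the largest one parametrize each cube by $[0,1]^d$, compatibly along common faces. Divide each of these large cubes into $q^d$ \emph{small cubes}, where $q$ is a power of two, and define $b$ by
\[
 K^{1-3\eta}\le q<2K^{1-3\eta},\qquad b=(K/q)^{d-1}.
\]
Let $N_q$ be the set of points within distance $q^{-1-\eta}$ of a facet of a small cube. Its volume is at most $Cq^{-\eta}$.

\emph{Layers.} Let $\vartheta>0$ be a constant to be fixed below. Take a family in \eqref{width} with perimeters at most $W+\delta$. Select finitely many members $\Omega_1\subset\Omega_2\subset\dots$ whose volumes divide $[0,\vol M]$ into steps of at most $\vartheta$. The functions $f_i=e^{-\tau A}1_{\Omega_i}$ are smooth and satisfy $f_i<f_{i+1}$.

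As $\tau\to0$ we have $\int|\nabla f_i|\to\Per(\Omega_i)$ \cite{MPPP}. By the coarea formula this means $\int_0^1\Per\{f_i>a\}\,da\to\Per(\Omega_i)$. For each $a\in(0,1)$ the set $\{f_i>a\}$ tends to $\Omega_i$ in measure, so $\liminf\Per\{f_i>a\}\ge\Per(\Omega_i)$. Together these facts give $\Per\{f_i>a\}\to\Per(\Omega_i)$ in $L^1(da)$.

Fix a small $\tau$. With Sard's theorem we obtain a set of levels $a$ of positive measure for which the hypersurfaces $\Sigma_i=\{f_i=a\}$ are smooth and disjoint, have area at most $W+2\delta$, and divide $M$ into \emph{layers} of volume at most $2\vartheta$. Summing over powers of two,
\[
 \sum_q\int_0^1\area(\{f_i=a\}\cap N_q)\,da\le\|\nabla f_i\|_\infty\sum_q\vol N_q<\infty .
\]
We can therefore choose $a$ such that, in addition,
\begin{equation}\label{generic}
 \area(\Sigma_i\cap N_q)\to0\qquad(q\to\infty).
\end{equation}
In particular $\Sigma_i$ meets the facets in a set of area zero.

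A \emph{cell} $\cell_j$ is the intersection of a small cube $Q_j$ with a layer, if it has positive volume. A \emph{face} $F$ is the common boundary of two cells, if it has positive area. A face either lies in a facet and joins cells of one layer, or lies in some $\Sigma_i$ and joins cells of one small cube.

\emph{Channels through a face.} Let $u\in\EK$, $\|u\|=1$. Sobolev's inequality gives $\|u\|_{C^r}=O(K^{r+d})$. We also use the following standard localization in frequency. Given $\delta'>0$, multiply $u$ by a fixed cutoff supported sufficiently near a point $x_0$ of a chart. Then the Fourier transform of the product is $O((K+|\xi|)^{-\infty})$ outside the ellipsoid $|\xi|_{g(x_0)}\le(1+\delta')K$. Indeed, $u=\chi(A/K^2)u$ whenever $\chi\in C_c^\infty$ equals one on $[0,1]$, and $\chi(A/K^2)$ is a semiclassical pseudodifferential operator microsupported where $|\xi|_g^2/K^2\in\operatorname{supp}\chi$ \cite[Ch.~14]{Zworski}.

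Now restrict $u$ to $\Sigma_i$ or to a coordinate hyperplane of a large cube. In an adapted chart this integrates out one frequency variable, which projects the ellipsoid onto that of the induced metric.

Call a coordinate cube of side $\sigma=K^{\eta-1}$ in the hypersurface a \emph{tile}. Multiply $u$ by a rescaled cutoff that equals one on the tile and is supported in the concentric cube of side $(1+\delta')\sigma$. This smears frequencies only on the scale $K^{1-\eta}$. Hence the Fourier series on the enlarged cube can be truncated to the ellipsoid of radius $(1+2\delta')K$, with a uniform error $O(K^{-\infty})$. Since $K\sigma\to\infty$, counting lattice points shows that for small $\delta'$ at most
\[
 (c_d+\delta)K^{d-1}\area(\text{tile})
\]
terms remain. These estimates are uniform in the tile and in $u$.

Cover each face $F$ by tiles, divide it among them, and restrict their trigonometric polynomials to the pieces. This gives a real orthogonal projector $P_F$ in $L^2(F)$, of rank $O(b)$, with
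\begin{equation}\label{trace}
 \|(1-P_F)u\|_{L^2(F)}=O(K^{-\infty})\|u\|,\qquad u\in\EK .
\end{equation}
For faces in facets the rank is at most $Cb$.

On $\Sigma_i$ we use a single family of tiles, obtained by covering each simplex of a fixed triangulation by a grid. It has bounded overlap, and its total area tends to $\area\Sigma_i$. A tile serves boundedly many faces. If it serves more than one, it lies in $N_q$, because $\sigma\ll q^{-1-\eta}$. So \eqref{generic} gives
\begin{equation}\label{count}
 \sum_{F\subset\Sigma_i}\operatorname{rank}P_F\le(c_d+\delta)(W+3\delta)K^{d-1}.
\end{equation}
We join the two cells of each face $F$ by $\operatorname{rank}P_F$ \emph{wires}.

\emph{Ordering one layer.} A layer has $n\le C\vartheta q^d$ cells, which we locate at the centers of their cubes. The wires within the layer have length at most $C/q$, and there are at most $Cb$ of them per cell.

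Cover $M$ by $n_r$ balls of a small radius $r$. Enlarge each to a radius in $[r,2r]$ at which its boundary cuts at most $Cbn/(qr)$ of these wires, which is possible by averaging over the radius. List the cells ball after ball, and within each ball by distance from the center. A wire leaving an initial segment either crosses the boundary of an earlier ball or ends within $C/q$ of the current sphere. The number of such wires is at most
\begin{equation}\label{thin}
 Cb\Big(\frac{n_r\,n}{qr}+(rq)^{d-1}\Big)\le CK^{d-1}\Big(\frac{n_r\vartheta}{r}+r^{d-1}\Big)\le\delta K^{d-1},
\end{equation}
where we have fixed first $r$ and then $\vartheta$.

\emph{Ordering all cells.} Listing the layers one after another might cut the wires of two hypersurfaces at once. We avoid this by a discrete version of the minimization used for nested sweepouts in \cite{CL}.

Let $c(X)$ count the wires leaving a set $X$ of cells, and let $e(U,V)$ count the wires between $U$ and $V$. For disjoint $X,U,V$,
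\begin{equation}\label{submod}
 c(X\cup U)+c(X\cup V)=c(X)+c(X\cup U\cup V)+2e(U,V).
\end{equation}
Let $X$ be the union of the layers already listed, and let $X'$ include the next one. Let $Y$ minimize $c$ among the sets between $X$ and $X'$. List first $Y\setminus X$ and then $X'\setminus Y$, each in the order of \eqref{thin}.

If $U$ is an initial segment of $Y\setminus X$ and $V$ is the remainder, then $c(X\cup V)\ge c(Y)$ and $e(U,V)\le\delta K^{d-1}$. By \eqref{submod}, $c(X\cup U)\le c(X)+2\delta K^{d-1}$. In the same way $c(Y\cup U)\le c(X')+2\delta K^{d-1}$ for initial segments $U$ of $X'\setminus Y$. With \eqref{count}, the network of cells and wires has
\begin{equation}\label{cwupper}
 \text{cutwidth}\le(c_dW+C\delta)K^{d-1}.
\end{equation}

\subsection{The discrete Laplacian}

We combine several finite element devices: high polynomial degree \cite{MS}, penalties \cite{BZ}, few modes per interface \cite{SP}, and a small weight on the unused part of a cut cube \cite{FCM}.

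Let $\V$ consist of the families $v=(v_j)$, where $v_j$ is a polynomial of degree at most $K^{4\eta}$ on $Q_j$. Let $\tilde v\in L^2(M)$ equal $v_j$ on $\cell_j$, and put $\|v\|_Q^2=\sum_j\|v_j\|^2_{L^2(Q_j)}$. With $\Lambda$ a large fixed power of $K$, define a scalar product and an operator $h\ge0$ on $\V$ by
\begin{align}
 \langle v,v\rangle&=\|\tilde v\|^2+\Lambda^{-2}\|v\|_Q^2,\label{mass}\\
 \langle v,hv\rangle&=\sum_j\int_{\cell_j}|\nabla v_j|^2+\Lambda^{-1}\|v\|_Q^2\nonumber\\
 &\quad+\Lambda\sum_F\Big(\|P_F(v_j-v_{j'})\|^2+\|(1-P_F)v_j\|^2+\|(1-P_F)v_{j'}\|^2\Big).\label{form}
\end{align}
In the last sum $j,j'$ are the cells of $F$, and the norms are those of $L^2(F)$.

We write $\approx$ for equality up to a term of norm $O(K^{a}\Lambda^{-a'})$, with $a,a'>0$ independent of the power chosen for $\Lambda$. Such terms can be made smaller than any prescribed power of $1/K$.

\emph{The true modes are present.} After a small cube is rescaled to unit size, the $r$-th derivatives of a normalized $u\in\EK$ are $O(K^{d+3\eta r})$. Truncating its Chebyshev expansion at degree $K^{4\eta}$ therefore gives a linear map $I:\EK\to\V$ with $\|(Iu)_j-u\|_{C^1(Q_j)}=O(K^{-\infty})\|u\|$. In particular $I^\dagger I\approx1$.

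The bracket in \eqref{form} is at least $\frac12\|v_j-v_{j'}\|^2$. The faces lie in $O(q)$ hypersurfaces, on which the trace inequality holds uniformly. Green's formula and elliptic regularity thus give, for every smooth $u$,
\begin{align}
 \Big|\sum_j\int_{\cell_j}\nabla\bar v_j\cdot\nabla u-(\tilde v,Au)\Big|
 &=\Big|\sum_F\int_F(\bar v_j-\bar v_{j'})\,\partial_nu\Big|\nonumber\\
 &\le K^C\Lambda^{-1/2}\langle v,hv\rangle^{1/2}\|(A+1)u\| .\label{green}
\end{align}
For $u\in\EK$ the face terms of $Iu$ in \eqref{form} are $O(K^{-\infty})$ by \eqref{trace}. The mixed terms coming from $\|\cdot\|_Q$ are bounded by the right side of \eqref{green}, by the Cauchy--Schwarz inequality. Hence $(h+1)^{-1/2}(hI-IA)\approx0$. The map $I'=(h+1)^{-1}I(A+1)$ then satisfies
\begin{equation}\label{inter}
 I'\approx I,\qquad hI'-I'A=(I-I')(A+1)\approx0 .
\end{equation}

\emph{There are no other modes.} Let $v$ be a unit eigenvector of $h$ with eigenvalue $E\le(1-\eps/2)K^2$. Let $\zeta$ be its component orthogonal to $I'\EK$. By \eqref{inter}, $\langle\zeta,h\zeta\rangle\approx E\|\zeta\|^2$. Define $\zeta^c\in H^1(M)$ by
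\[
 (\zeta^c,u)_{H^1(M)}=\sum_j(\zeta_j,u)_{H^1(\cell_j)}\qquad\text{for all }u\in H^1(M).
\]
Then $\|\zeta^c\|^2_{H^1}\le\langle\zeta,(h+1)\zeta\rangle$. The left side of \eqref{green}, taken for $\zeta$, equals $|(\zeta^c-\tilde\zeta,(A+1)u)|$, so $\zeta^c\approx\tilde\zeta$ in $L^2$.

Since $\Lambda^{-2}\|\zeta\|_Q^2\le\Lambda^{-1}\langle\zeta,h\zeta\rangle\approx0$, we have $\|\zeta^c\|\approx\|\zeta\|$. For the same reason $(\zeta^c,u)\approx\langle\zeta,I'u\rangle=0$ for normalized $u\in\EK$, that is, $\Pi_K\zeta^c\approx0$. Consequently
\[
 (K^2+1)\|\zeta\|^2\approx(K^2+1)\|(1-\Pi_K)\zeta^c\|^2\le\langle\zeta,(h+1)\zeta\rangle\approx(E+1)\|\zeta\|^2 .
\]
As $K^2-E\ge K^{2-p}/2$, it follows that $\zeta\approx0$. The conclusion extends to unit vectors in the span of all such $v$, because $\dim\V\le K^C$.

\emph{Point values.} By Tchakaloff's theorem \cite{Tch}, a finite positive measure on a cube has a quadrature rule with positive weights that is exact on the polynomials up to a given degree, with no more nodes than the dimension of that space. Apply it in degree $2K^{4\eta}$ to the measure on each $Q_j$ that defines \eqref{mass}. We get at most $K^{C\eta}$ nodes $x_n$ per cell, with weights $w_n^2$.

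The map $v\mapsto(w_nv_j(x_n))$ is an isometry and acts cell by cell. Identify $\V$ with its image, and extend $h$ by the constant $2K^2$ on the orthogonal complement. The map \eqref{dict} now satisfies $S\approx I\approx I'$. So (A1) and (A3) hold, and (A2) follows from \eqref{inter} by Duhamel's formula.

The matrix $h$ is real. Its norm is bounded by a power of $K$, by the inverse inequalities for polynomials on a cube. As a quadratic form in real variables,
\begin{equation}\label{wires}
 h=\sum_jh_j+\sum_{\text{wires}}(\alpha-\beta)^2 .
\end{equation}
Here $h_j\ge0$ involves only cell $j$, and $\alpha,\beta$ are linear forms in the variables of the two cells joined by the wire.

\subsection{Reduction to nearest neighbors}\label{sec:gadget}

We repeatedly add a term $\pm(y-\ell)^2$ to the form, where $y$ is the amplitude on a new auxiliary site and $\ell$ is linear in the old variables. Eliminating $y$ at its stationary value restores the old form exactly, while the cross terms of $\ell^2$ cancel unwanted couplings. The operations below are one-particle versions of the gadgets of Oliveira and Terhal \cite{OT}.

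For each wire add $(y-\alpha-\beta)^2+(y'-y-\beta)^2$. Assign $y$ to the cell of $\alpha$ and $y'$ to the cell of $\beta$. The products $\alpha\beta$ and $y\beta$ cancel, and the wire becomes the single link $yy'$.

For the following steps divide the form by a power of $K$, so that all links have strength $|T|\le1$. A link $ab$ of strength $T$ is a term $2T\psi_a\psi_b$. Three operations preserve this bound.
\begin{itemize}
\item \emph{Subdivision.} Adding $(y-\psi_a+T\psi_b)^2$ replaces $ab$ by links $ay,yb$ of strengths $-1,T$. Adding $-(y+\psi_a+T\psi_b)^2$ instead gives strengths $-1,-T$.
\item \emph{Fork.} For links $ab,ac$ of strengths $T,T'$, adding $(y-\psi_a+T\psi_b+T'\psi_c)^2$ replaces them by $ya,yb,yc,bc$.
\item \emph{Crossing.} For links $ac,be$ of strengths $T,T'$, adding $(y-\psi_a+T\psi_c-\psi_b+T'\psi_e)^2$ replaces them by a wheel with hub $y$ and rim $abce$.
\end{itemize}
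Subdividing the links at a vertex and forking them in pairs halves its degree, rounded up, and creates only vertices of degree at most three. We assign these to the same cell. After $O(\log K)$ rounds we have a graph $\Gamma$ of degree at most three. It has at most $K^{C\eta}$ vertices per cell and still one link per wire between cells. For small $\eta$ it obeys \eqref{cwupper}.

Suppose that $\Gamma$ has been \emph{drawn} in a region of $\Z^D$ of polynomial size. By this we mean that vertices occupy distinct sites, and links are lattice paths of length at least two which are disjoint except at their ends. For $D=2$ two paths may also cross straight through the center of an otherwise empty $7\times7$ square, these squares being disjoint.

At a crossing, create vertices $a,b,c,e$ at distance two from the center by subdivision, and apply the crossing operation. The rim runs along the boundary of the central $5\times5$ square. Then subdivide every link, by repeated halving, until it fills its path. This takes $O(\log K)$ further rounds and leaves only nearest-neighbor links.

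If we use only positive squares, the form stays nonnegative. If instead we use the negative subdivision whenever $T>0$ in the last stage, all hopping amplitudes become negative.

Restore the overall factor and write the matrix of the form in blocks $H_{11},\dots,H_{22}$, with index 1 for the original sites and 2 for the auxiliary ones. By construction
\[
 H_{11}-H_{12}H_{22}^{-1}H_{21}=h,\qquad H_{22}=\mathcal L^{\mathsf T}s\,\mathcal L ,
\]
where $s$ is diagonal with entries of modulus at least one and $\mathcal L$ is unit triangular. In the back substitution for $\mathcal L^{-1}$, the two rounds for the wires cost a power of $K$ in the maximum norm. Each of the other $O(\log K)$ rounds costs a factor of at most five. So all four blocks and $H_{22}^{-1}$ are bounded by powers of $K$.

With a still larger power $\Lambda'$ of $K$, which now plays the role of $\Lambda$ in $\approx$, set
\[
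 H=\begin{pmatrix}H_{11}&\sqrt{\Lambda'}H_{12}\\ \sqrt{\Lambda'}H_{21}&\Lambda'H_{22}\end{pmatrix},\qquad
 J\psi=\begin{pmatrix}\psi\\-\Lambda'^{-1/2}H_{22}^{-1}H_{21}\psi\end{pmatrix}.
\]
Then $J\psi\approx(\psi,0)$ and $HJ\psi=(h\psi,0)\approx Jh\psi$, so (A2) passes from $h$ to $H$.

A unit eigenvector $(\psi,y)$ of $H$ with $|E|\le(1-\eps)K^2$ has $y=-\sqrt{\Lambda'}(\Lambda'H_{22}-E)^{-1}H_{21}\psi$. Hence $y\approx0$ and $(h-E)\psi\approx0$. The part of $\psi$ on which $h>(1-\eps/2)K^2$ is therefore negligible, and (A3) passes to $H$ as well. Unused sites receive no links and the energy $2K^2$.

\subsection{Laying out the network}

\emph{A narrow strip.} Take a strip in $\Z^2$ with $\cw(\Gamma)+C$ rows, and place the vertices from left to right in an optimal order. The links crossing the current cut run along separate rows. By shifting them one at a time we can gather the spare rows around any two or three adjacent links. There we have room to exchange two links by a crossing, or to place the next vertex once its incoming links are adjacent. This draws $\Gamma$ within polynomial length.

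A strip with $L^2$ rows folds into a tube of cross-section $L\times L$ in $\Z^3$, along a path through all sites of the square.

\emph{A square or cube.} We use hierarchical layout \cite{KB,Leiserson} with random routing \cite{VB}. Number the small cubes by the index of their large cube, followed by the interleaved binary digits of their $d$ coordinates. Pad the list to a length $2^{l_*}\le Cq^d$.

Divide the lattice into $2^{l_*}$ equal cubical \emph{rooms}, numbered by interleaving the digits of their $D$ coordinates. Each room receives the vertices belonging to the small cube with the same number.

A \emph{group of level $l$} consists of the numbers that differ only in their last $l$ digits. It forms a box of rooms whose sides differ by at most a factor of two. In $M$ it forms such a box of small cubes, or a bounded number of large cubes. Hence at most $Cb\,2^{l(d-1)/d}$ wires leave it.

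Consider a wire whose ends first lie in a common group at level $l_0\ge1$. For each end and each $l<l_0$, choose a uniformly random room in the level-$l$ group of that end. All choices are independent. Lead the wire through these rooms, upward in level from one end and downward to the other. Between consecutive choices correct one coordinate at a time, and finally erase loops.

Call a leg between choices of levels $l-1$ and $l$ a leg of level $l$, and give the middle leg level $l_0$. A leg of level $l$ stays in one group of that level, and its wire leaves a half of that group. It visits a given room only if $D-1$ coordinates of its end points take prescribed values, which has probability at most $C2^{-l(D-1)/D}$. The expected number of wires in any room is thus at most
\[
 \nu=Cb\sum_{l=0}^{l_*}2^{\,l(1/D-1/d)} .
\]
By Chernoff's bound a room receives more than $2\nu$ wires with probability at most $e^{-\nu/3}$. Since $\nu\ge b$ grows as a power of $K$, some choice respects the bound $2\nu$ in all rooms.

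Within a room it remains to connect $n\le C\nu+K^{C\eta}$ loose ends in prescribed pairs. A side $O(n^{1/(D-1)})$ suffices, as follows. Let the wires pass through each wall in a $(D-1)$-dimensional array of constant spacing, and put the vertices of $\Gamma$ in one more such array. Lead these $2D+1$ bundles side by side into a single array. Permute its wires so that partners are adjacent, and join them.

Any permutation of a row of $k$ wires takes $k$ rounds of exchanges of neighbors, each round of bounded length. For $D=3$ an exchange needs no crossing. Moreover, by K\"onig's edge-coloring theorem, any permutation of a square array is a product of three permutations acting within rows, columns and rows. This gives the stated size of a room.

The whole lattice therefore has side $L=O\big(q^{d/D}(\nu^{1/(D-1)}+K^{C\eta})\big)$. If $d>D$, then $\nu=O(b\,q^{d/D-1})$ and
\[
 L=O\big(K^{(d-1)/(D-1)}+K^{d/D+C\eta}\big),
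\]
where the first term dominates for small $\eta$. If $d\le D$, then $\nu\le K^{C\eta}$ and $L\le K^{d/D+C\eta}$. After renaming $\delta$ we have proved the following.

\medskip\noindent
{\bf Theorem 1. Every closed curved space has a nearest-neighbor model on a flat lattice.}
\emph{Let $d\ge2$, $D\in\{2,3\}$ and $\delta,p>0$. For all large $K$ there are models of $M$ with cutoff $K$, error $K^{-p}$ and real nearest-neighbor hopping on each of the following subsets of $\Z^D$:}
\begin{itemize}
\item[(i)] \emph{a strip or square tube of polynomial length, with at most $(c_dW+\delta)K^{d-1}$ sites in its cross-section;}
\item[(ii)] \emph{a square or cube with $O(K^{D(d-1)/(D-1)})$ sites if $d>D$, and with at most $K^{d+\delta}$ sites if $d\le D$.}
\end{itemize}
\emph{The entries of $H$ are bounded by a power of $K$. One may require either that $H\ge0$, so that the simulated levels are the lowest ones, or that all nonzero hopping amplitudes are negative, so that no artificial flux is needed.}

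\section{The minimal size of a lattice}

We now take any sequence of models of $M$ with $K\to\infty$ and $\eps\to0$. The hopping may be complex, of any strength and of any range. We claim that
\[
 R:=\liminf\frac{\cw(H)}{K^{d-1}}\ge c_dW .
\]
We may assume that $R$ is finite and is a limit.

The idea is that each link transmits at most one channel. Related counts for the Helmholtz Green function between prescribed regions appear in \cite{EZ,BAG}. Here the regions are chosen by the unknown lattice and could be finely interlaced, so their regularity has to be proved.

\subsection{Transmission through a cut}

Order the sites optimally. Let $P$ project onto an initial segment, and let $P^\perp=1-P$. Fix $0<\kappa<1$ and a large $\gamma$, and put
\[
 k=\kappa K,\qquad z=k^2+2i\gamma k,\qquad \Phi(E)=\frac{z-\bar z}{E-z}.
\]
The identity $P(H-z)^{-1}P^\perp=-(PHP-z)^{-1}PHP^\perp(H-z)^{-1}P^\perp$ shows that $P\Phi(H)P^\perp$ has rank at most $\cw(H)$. Its norm is at most one, because it is a block of the unitary matrix $1+\Phi(H)$. In the Hilbert--Schmidt norm,
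\begin{equation}\label{rank}
 \|P\Phi(H)P^\perp\|_2^2\le\cw(H).
\end{equation}

The Laplace transform of (A2) gives $\|\Phi(H)S-S\Phi(A)\|\le2\eps(1+K/\operatorname{Im}z)\to0$. Outside the window of (A3) we have $\Phi=O(1/K)$. On the spectral subspace of that window, $1-SS^\dagger$ has norm $O(\eps)$ by (A1) and (A3). Thus
\begin{equation}\label{close}
 \|\Phi(H)-S\Phi(A)S^\dagger\|\to0 .
\end{equation}

Uniformly in $\lambda\ge0$,
\[
 \Phi(\lambda^2)=\frac{2i\gamma}{\lambda-k-i\gamma}+o(1)=-\int_0^\infty2\gamma e^{-\gamma s}e^{-is(\lambda-k)}\,ds+o(1).
\]
We cut this integral off smoothly. Let $\chi_0$ vanish near zero and equal one on $[1,\infty)$. Let $\chi_1$ equal one near zero and be supported below the injectivity radius. Both take values in $[0,1]$. Put
\[
 \rho(s)=2\gamma e^{-\gamma s}\chi_0(\gamma^3s)\chi_1(s),\qquad
 G=\int_0^\infty\rho(s)\,e^{-is(\sqrt A-k)}\,ds=\hat\rho(\sqrt A-k).
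\]
Then $\|\Phi(A)+G\|\le C\gamma^{-2}+o(1)$.

We also need the trace norm of $G$. We have
\[
 \|\hat\rho\|_{L^1}\le C\|\rho\|_{L^2}^{1/2}\|\rho'\|_{L^2}^{1/2}\le C\gamma^{3/2},
\]
and the same bound holds for the derivative of $\hat\rho$. It therefore holds for the sum of the maxima of $|\hat\rho|$ over consecutive unit intervals. By Weyl's law with sharp remainder \cite{Sogge}, $\sqrt A$ has at most $C(1+\lambda)^{d-1}$ eigenvalues in $[\lambda,\lambda+1]$. Since $\hat\rho$ decays rapidly, $\|G\|_1\le C\gamma^{3/2}k^{d-1}$ for large $K$.

Let $Y=PSGS^\dagger P^\perp$ and $X=P\Phi(H)P^\perp$. By \eqref{close}, $\|X+Y\|\le C\gamma^{-2}$ for large $K$. Using \eqref{rank},
\begin{equation}\label{HS}
 \|Y\|_2^2=\operatorname{tr}Y^\dagger(X+Y)-\operatorname{tr}Y^\dagger X
 \le C\gamma^{-1/2}k^{d-1}+\sqrt{\cw(H)}\,\|Y\|_2 .
\end{equation}

\subsection{From cuts to hypersurfaces}

The matrix elements of $Y$ are $w_n(G\Pi_K)(x_n,x_m)\bar w_m$, with $n$ inside the segment and $m$ outside. Up to $O(K^{-\infty})$, the kernel of $G\Pi_K$ equals that of $2\int\rho(s)e^{isk}\cos(s\sqrt A)\,ds$.

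Below the injectivity radius we use Hadamard's parametrix \cite{Sogge}. It expresses the wave kernel as $\Theta^{-1/2}$ times the Euclidean wave kernel at the same distance, plus terms that are at least one order smoother. Here $\Theta(x,y)$ is the volume density in normal coordinates at $x$.

The Euclidean counterpart of $G$ has the kernel $(2\pi)^{-d}\int\hat\rho(|\xi|-k)e^{i\xi\cdot x}d\xi$. Stationary phase in the angles and Fourier inversion in $|\xi|$ give it the modulus $(k/2\pi s)^{(d-1)/2}\rho(s)+O(k^{(d-3)/2})$ at $|x|=s$. Near $x=0$, where $\rho$ vanishes, it is $O(k^{-\infty})$. Hence, uniformly on $M\times M$,
\begin{equation}\label{kernel}
 \Big(\frac{2\pi}k\Big)^{d-1}|(G\Pi_K)(x,y)|^2\longrightarrow\frac{\rho(s)^2}{s^{d-1}\Theta(x,y)},\qquad s=\operatorname{dist}(x,y).
\end{equation}

The measures $\mu=\sum|w_n|^2\delta_{x_n}$ converge weakly to the volume measure. Indeed, (A1) gives $\int u\,d\mu=\langle S1,Su\rangle\to\int u$ for finite sums $u$ of eigenfunctions, and these are dense in $C(M)$. In particular $\max|w_n|\to0$.

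For rational $v\in(0,\vol M)$ take the shortest initial segment of $\mu$-mass at least $v$. Along a diagonal subsequence, the parts of $\mu$ carried by these segments converge to measures $f_v\,d\!\vol$. The densities increase with $v$ and satisfy $0\le f_v\le1$ and $\int f_v=v$. They do not depend on $\gamma$ or $\kappa$.

Fix $v$, write $f=f_v$, and define
\[
 \Psi(s)=\int_M\int_{|\theta|=1}f(x)\,\big[1-f(\exp_xs\theta)\big]\,d\theta\,dx,\qquad
 U_\gamma=\int_0^\infty\rho(s)^2\Psi(s)\,ds .
\]
The limit in \eqref{kernel} is continuous, and its denominator is the Jacobian of polar coordinates. So $(2\pi/k)^{d-1}\|Y\|_2^2\to U_\gamma$. With $R'=(2\pi/\kappa)^{d-1}R$, the bound \eqref{HS} becomes $U_\gamma\le C\gamma^{-1/2}+\sqrt{R'U_\gamma}$. Therefore
\begin{equation}\label{nonlocal}
 \limsup_{\gamma\to\infty}U_\gamma\le R'.
\end{equation}

This bounds a nonlocal perimeter of the kind studied in \cite{BBM,Davila}. We extract the ordinary perimeter directly.

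The function $\Psi$ is continuous and nonnegative. The measure $\rho^2ds$ concentrates at zero, and its mass tends to infinity. So \eqref{nonlocal} forces $\Psi(0)=0$, which means $f(1-f)=0$ almost everywhere. Thus $f$ is the indicator function of a set $\Omega_v$.

The measure $s\rho^2ds$ also concentrates at zero, and its mass tends to $\int_0^\infty4\gamma^2se^{-2\gamma s}ds=1$. Hence $\liminf_{s\to0}\Psi(s)/s\le R'$.

The geodesic flow preserves $d\theta\,dx$, so $2\Psi(s)=\iint|f(x)-f(\exp_xs\theta)|$. Test this difference against a smooth function $a(x,\theta)$ with $|a|\le1$, move the flow onto $a$, divide by $s$ and let $s\to0$. The result is
\[
 \int_{\Omega_v}\operatorname{div}\Big(\int a(x,\theta)\,\theta\,d\theta\Big)dx\le2R' .
\]

The map $Z\mapsto\int\tanh(Z\cdot\theta)\,\theta\,d\theta$ commutes with orthogonal transformations and has a positive definite derivative. It is a diffeomorphism of $\R^d$ onto the open ball of radius $\int|\theta_1|\,d\theta=2\omega_{d-1}$. For any smooth field with $|V|<1$ we can therefore choose $a=\tanh(Z(x)\cdot\theta)$ such that the inner integral equals $2\omega_{d-1}V$. This proves
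\[
 \omega_{d-1}\Per(\Omega_v)\le R'.
\]
Monotone limits extend the family to all $v$, and the bound survives by lower semicontinuity. By \eqref{width}, $\omega_{d-1}W\le R'$. Letting $\kappa\to1$ gives $R\ge c_dW$.

\subsection{Counting sites}

Return to nearest-neighbor hopping. A strip or tube of side $L$, listed lexicographically slice by slice, has cutwidth at most $L^{D-1}+\dots+L+1$.

For an arbitrary set of $N$ sites in $\Z^D$, put $L=\lceil N^{1/D}\rceil$. In each direction there are $L$ translates of a family of cutting planes with spacing $L$, and one of them cuts at most $N/L$ links. After these links are removed, the set falls into pieces contained in cubes of side $L$. Listing the cubes one after another gives $\cw(H)\le DN/L+DL^{D-1}\le CN^{(D-1)/D}$.

Finally, (A1) makes $S$ injective, so $N\ge\dim\EK$, which is of order $K^d$. We have arrived at the converse of Theorem 1.

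\medskip\noindent
{\bf Theorem 2. The min-max width fixes the size of the lattice.}
\emph{Every sequence of models of $M$ with $K\to\infty$ and $\eps\to0$ satisfies}
\[
 \cw(H)\ge(1-o(1))\,c_dW(M)K^{d-1}.
\]
\emph{For nearest-neighbor hopping on a strip or square tube, the same bound holds for the number of sites in the cross-section. For nearest-neighbor hopping on any subset of $\Z^D$, $D\in\{2,3\}$, the number of sites is at least a positive constant times $\max\{K^d,K^{D(d-1)/(D-1)}\}$.}

\medskip
The constant in Theorem 1(i) is thus optimal, and so are the exponents in Theorem 1(ii). The lower bound assumes only that the error tends to zero, while the construction achieves $K^{-p}$ for any $p$. Higher accuracy costs no additional cross-section at leading order.

\section{Examples of curved spaces in the lattice}

\subsection{Spheres and the Einstein universe}

On a round sphere $W$ is the area of the equator. Spherical caps give the upper bound, and the isoperimetric inequality at half volume gives the lower one.

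A two-sphere of radius $a$ therefore needs asymptotically $2aK$ parallel chains of sites. The three-sphere, which is the space of the Einstein static universe, needs $(aK)^2$. These numbers provide a check on the constant $c_d$. They agree asymptotically with the degeneracies $2l+1$ and $(l+1)^2$ of the highest simulated level, $l\sim aK$.

\subsection{Three-dimensional space in a plane}

Every closed three-manifold fits into a planar square lattice of side $O(K^2)$, and no smaller order is possible. This includes compact hyperbolic spaces and non-orientable spaces. No orthogonal coordinates or internal atomic states are needed.

For comparison, apply the dictionary of \cite{Szpak} to a flat unit torus, with mesh $\ell$ and periodic boundary conditions. The dispersion relation is $|\xi|^2-\ell^2\sum_i\xi_i^4/12+\dots$, so (A2) requires $\ell^2K^4\lesssim\eps K$. This means at least of order $\eps^{-d/2}K^{3d/2}$ sites.

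For $d=3$ that is more than $K^{9/2}$. Theorem 1 needs $K^{3+\delta}$ sites in a cubic lattice, and only $O(K^4)$ even in a planar one.

\section{Relativistic fields in the lattice}\label{sec:rel}

Szpak suggested obtaining relativistic fields from several sites per cell, and left the derivation open \cite{Szpak}. The form \eqref{wires} gives such a realization for
\[
 (\partial_t^2-\Delta_g+m^2)\phi=0\quad\text{on }\R\times M,\qquad m>0 .
\]
Write $h+m^2=B^{\mathsf T}B$, where the rows of $B$ are those of the matrices $(h_j+m^2)^{1/2}$ together with the forms $\alpha-\beta$. Give each row a site, with amplitude $\chi$, and assign the site of a wire to the cell of $\alpha$. In the hopping matrix
\[
 h_{\rm rel}=\begin{pmatrix}0&B^{\mathsf T}\\B&0\end{pmatrix}
\]
the cells are coupled by one term $-2\chi\beta$ per wire. Adding $(y'-\chi-\beta)^2$ turns this term into a single link. The rest of Sec.~\ref{sec:upper} applies unchanged, except that $H$ is no longer nonnegative. It reproduces the evolution of $h_{\rm rel}$ with negative nearest-neighbor hopping, on lattices of the sizes in Theorem 1.

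Under $h_{\rm rel}$ the first component obeys $\partial_t^2\psi=-(h+m^2)\psi$. For Cauchy data $\phi_0,\phi_1\in\EK$ prepare
\[
 \psi(0)=S\phi_0,\qquad \chi(0)=iB(B^{\mathsf T}B)^{-1}S\phi_1 ,
\]
so that $\partial_t\psi(0)=S\phi_1$. By \eqref{inter}, $I'\phi(t)$ solves the same second-order equation up to a negligible source. The cosine and sine propagators of that equation are bounded by $1$ and $1/m$. For large enough powers $\Lambda,\Lambda'$, Duhamel's formula gives
\[
 \|\psi(t)-S\phi(t)\|\le K^{-p}(1+|t|)\big(\|\phi_0\|+\|\phi_1\|\big).
\]
Hence {\bf number-conserving nearest-neighbor hopping reproduces the Klein--Gordon equation on every spacetime $\R\times M$, within the size bounds of Theorem 1}. The two branches $\pm\sqrt{h+m^2}$ are accompanied by a flat band on $\ker B^{\mathsf T}$, which these initial states do not populate.

\section{Discussion and outlook}

Neither the dimension, the topology nor the curvature of a closed space prevents its simulation on a flat lattice. They enter through the cost. The dimension fixes the exponents, and the rest of the geometry enters the minimal cross-section through the single number $W(M)$.

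The results have definite limits. They are asymptotic in $K$, and they concern free fields and time-independent metrics within the hopping description. The construction needs individually adjustable links and on-site energies, over a range that grows as a power of $K$. With a fixed maximal tunneling rate the evolution is slowed by such a power. We have not optimized it, and we do not claim that the networks are practical with present optical control.

Theorem 2 uses the pointwise dictionary \eqref{dict}. Some tie between sites and positions is indispensable, since otherwise uncoupled sites with the right energies would count as a model. It would be interesting to know how far the dictionary can be smeared before the bound changes. Two other questions remain open here: the removal of the factor $K^\delta$ for $d\le D$, and the quantity that replaces $W$ for an expanding universe or a collapsing star.

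\end{document}
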